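\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\Res}{Res}
\title{Camassa-Holm and M-CIV equations with $N$ self-consistent sources: global solutions and peakon attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the Camassa-Holm equation with $N$ self-consistent sources (CHESCS) and its spin counterpart (M-CIVESCS), without assuming that the source frequencies are eigenvalues of the Lax operator. For positive frequencies, every nonnegative compactly supported initial momentum gives a unique global weak solution. The gauge transformation to the M-CIVESCS is established for all these solutions, including peakons. The flow is in general not isospectral, and we show that it forgets its initial data. For bounded source amplitudes, every solution whose momentum has at least $N$ points of support approaches one explicit $N$-peakon solution on each left half-line. For constant amplitudes, an $n$-peakon with $n\le N$ converges exponentially to a stationary $n$-peakon determined by Gauss quadrature.
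\end{abstract}

\noindent{\bf KEYWORDS:} Camassa-Holm equation; self-consistent sources; Heisenberg ferromagnet equation; gauge equivalence; peakon; attractor; Gauss quadrature.

\section{Introduction}

The Camassa-Holm equation (CHE) \cite{FF,CH} without linear dispersion reads
\begin{equation}
q_t+2qu_x+uq_x=0,\qquad q=u-u_{xx}.
\end{equation}
It has unique global weak solutions when $q$ is a finite nonnegative measure \cite{CM}. Its multipeakons are given by formulas of Stieltjes \cite{BSS}, and wide classes of solutions are obtained by the inverse spectral transform \cite{ET,EK}. In these results the spectrum of the Lax operator is conserved.

Like the nonlinear Schr\"odinger equation \cite{Lak,ZT}, the CHE has a spin counterpart, the M-CIV equation \cite{MCIV}. It also has an extension with self-consistent sources, the CHESCS of Huang, Yao and Zeng \cite{HYZ}:
\begin{align}
q_t+2qu_x+uq_x&=\sum_{j=1}^N(\partial_x-\partial_x^3)\varphi_j^2,\label{ch}\\
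\varphi_{j,xx}&=\Big(\frac14-z_jq\Big)\varphi_j .\label{src}
\end{align}
We call the constants $z_j$ the source frequencies. Yergaliyeva, Myrzakul, Nugmanova, Yesmakhanova and Myrzakulov \cite{Y} proposed the corresponding spin system, the M-CIVESCS. They presented its geometrical and gauge equivalence with the CHESCS by a formal calculation, and wrote down a one-peakon solution.

Equations with sources go back to Mel'nikov, who found exact solutions describing the capture, creation and annihilation of solitons \cite{M1,M2}. Many explicit families have since been built by Darboux transformations \cite{HYZ,CDM,BLZ}. The CHE with sources has been integrated by inverse spectral methods for special sources with moving eigenvalues \cite{BU}, for sources on the continuous spectrum \cite{UB}, and in the periodic case \cite{KBA}. We know of no result on the behaviour of general solutions when the $z_j$ are fixed numbers unrelated to the initial spectrum.

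This paper treats that problem. Equation (\ref{src}) then has no square integrable solution in general, so we require decay only at $-\infty$. We prove the following.
\begin{itemize}
\item The Cauchy problem has a unique global solution for every nonnegative compactly supported measure $q(0)$ (Theorem \ref{T:global}).
\item Each such solution gives a weak solution of the M-CIVESCS, once one term of the equation in \cite{Y} is removed. For smooth fields the converse holds too (Theorem \ref{T:gauge}).
\item The one-peakon of \cite{HYZ,Y} and its $N$-peakon generalization are \emph{attractors}. For bounded amplitudes, every solution with at least $N$ points in $\supp q(0)$ approaches the same explicit $N$-peakon on each left half-line (Theorem \ref{T:main}, the main result).
\item An $n$-peakon with $n\le N$, driven with constant amplitudes, converges to an explicit stationary state (Theorem \ref{T:gauss}).
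\end{itemize}
The Lax pair is that of \cite{HYZ}, the gauge matrix is that of \cite{MCIV,Y}, and the string formulas are classical. The new ingredients are the evolution law (\ref{St}) of the Weyl function and the Lyapunov functionals derived from it.

Section 2 formulates the two systems. Section 3 constructs local solutions and justifies the Lax representation for measures. Section 4 is devoted to the gauge equivalence, Section 5 to the spectral data and global existence, and Section 6 to multipeakons. The attractor theorems are proved in Sections 7 and 8, and Section 9 concludes.

\section{The two equations with $N$ self-consistent sources}

\subsection{The CHESCS}

Fix $0<z_1<\dots<z_N$ and continuous real amplitudes $a_j(t)$, $t\ge0$. Put $\nu_j=2z_ja_j^2$. Let $q\ne0$ be a finite nonnegative measure with compact support, and set
\[
u=\tfrac12e^{-|x|}*q,\qquad M=\int e^{-x}dq,\qquad n=\#\supp q\in\{1,2,\dots,\infty\}.
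\]
Let $\phi(z,x)$ and $\theta(z,x)$ be the solutions of
\begin{equation}
f_{xx}=\Big(\frac14-zq\Big)f\label{sp}
\end{equation}
that equal $e^{x/2}$ and $e^{-x/2}$, respectively, to the left of $\supp q$. The sources are
\begin{equation}
\varphi_j=a_j(t)\phi_j,\qquad \phi_j=\phi(z_j,\cdot).
\end{equation}
Every real solution of (\ref{src}) that decays at $-\infty$ has this form. In particular, eigenfunction sources are included.

For a function $f$ of locally bounded variation (BV), $\av f$ is the mean of its one-sided limits in $x$. The product rule is $(fg)_x=\av f g_x+\av g f_x$. Put
\[
K=\partial_x-\partial_x^3,\qquad Jf=(fq)_x+\av{f_x}q .
\]
The product rule gives
\begin{equation}
Ju=\tfrac32(u^2)_x+\tfrac12(u_x^2)_x-\tfrac12(u^2)_{xxx},\qquad K\varphi_j^2=2z_jJ\varphi_j^2 .\label{JK}
\end{equation}
So $Ju$ is the usual weak form of $2qu_x+uq_x$, and (\ref{ch}) is equivalent to
\begin{equation}
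q_t+(wq)_x+\av{w_x}q=0,\qquad w=u-\sum_j\nu_j\phi_j^2 .\label{tr}
\end{equation}
A \emph{solution} is a weakly continuous family $q(t)$ of such measures that satisfies (\ref{tr}) in distributions, with supports uniformly bounded on compact time intervals.

\subsection{The M-CIVESCS}

Fix a real $\beta\neq0$. Let $\Sigma=\mathrm{diag}(1,-1)$, and let $E_+$ and $E_-$ be the upper and lower off-diagonal $2\times2$ matrix units. Put
\[
U(\zeta)=-\tfrac12\Sigma+\zeta(E_++qE_-).
\]
The first component of a solution of $\Phi_x=U(\zeta)\Phi$ satisfies (\ref{sp}) with $z=-\zeta^2$.

The spin field $A$ is the first member of a frame $(A,L_+,L_-)=g^{-1}(\Sigma,E_+,E_-)g$, where $g(x,t)\in SL_2(\R)$ and $g_x=U(\beta)g$. The last condition gives the Frenet-type equations
\begin{equation}
A_x=2\beta(L_+-qL_-),\quad (L_+)_x=L_++\beta q\av A,\quad (L_-)_x=-L_--\beta A ,\label{fr}
\end{equation}
and for smooth fields it is equivalent to them. Then $A^2=I$, and in the smooth case $\tr A_x^2=-8\beta^2q$, as in \cite{Y}. With $\zeta_j^2=-z_j$ and $u-u_{xx}=q$, the M-CIVESCS is
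\begin{gather}
[A,A_{xt}]+(u[A,A_x])_x-\frac{A_x}{\beta^2}-\sum_j\Big(z_j(\omega_j[A,A_x])_x-\frac{2z_j^2\chi_j}{\beta^2+z_j}A_x\Big)=0,\label{spin}\\
\Psi_{j,x}=\frac{\zeta_j-\beta}{4\beta}[A,A_x]\Psi_j,\qquad \omega_j=2\det(\Psi_j,L_-\Psi_j),\qquad\chi_j=\omega_j+\omega_{j,x}.\label{spinsrc}
\end{gather}
Up to the normalization of the constants, (\ref{spin}) for $N=1$ is the equation of \cite{Y} without its term proportional to $\chi_xA$. That term has to be dropped. Every other term is trace-orthogonal to $A$, so keeping it would force $\chi_x=0$.

For $z\neq0,z_1,\dots,z_N$ define
\begin{equation}
\rho=-\frac1{2z}+\sum_j\frac{2z_j^2\varphi_j^2}{z-z_j},\qquad b=\rho-w=-\frac1{2z}-u+\sum_j\frac{z\nu_j\phi_j^2}{z-z_j}.
\end{equation}
If $\omega_j=2\varphi_j^2$ and $z=-\beta^2$, then (\ref{spin}) can be written as
\begin{equation}
[\av A,Y_x]=2(\rho+\av{\rho_x})A_x,\qquad Y=A_t+wA_x .\label{weak}
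\end{equation}
This is our weak form of (\ref{spin}). It makes sense when $A$ and $Y$ are BV in $x$. In (\ref{spinsrc}) we then read $[A,A_x]$ as $[\av A,A_x]=4\beta(L_++qL_-)$.

\section{Motion of the momentum and Lax representation}

\begin{lemma}\label{L:loc}
For each $q_0$ there is a unique maximal solution with $q(0)=q_0$. It has the form
\begin{equation}
q(t)=X(t,\cdot)_\#\big(e^{-h(t,\cdot)}q_0\big),\qquad X_t=w(t,X),\quad h_t=\av{w_x}(t,X),\label{lag}
\end{equation}
where $X(0,\xi)=\xi$, $h(0,\xi)=0$ and $\#$ denotes push-forward. In particular, $n$ is constant. The solution continues as long as its support and total mass stay bounded.
\end{lemma}

\begin{proof}
Take a compact interval $\Xi=[\xi_0,\xi_1]\supset\supp q_0$. Let $B(\Xi)$ be the Banach space of bounded Borel functions on $\Xi$. For $(\eta,h)\in\R\times B(\Xi)$ put $X(\xi)=\eta+\int_{\xi_0}^\xi e^h$ and $q=X_\#(e^{-h}q_0)$. We have
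\begin{align*}
\av{u_x}(x)&=-\tfrac12\int\mathrm{sgn}(x-s)e^{-|x-s|}dq(s),\\
\phi(x)&=e^{x/2}-2z\int_{s<x}\sinh\tfrac{x-s}2\,\phi(s)\,dq(s),\\
\av{\phi_x}(x)&=\tfrac12e^{x/2}-\tfrac z2\int(1+\mathrm{sgn}(x-s))\cosh\tfrac{x-s}2\,\phi(s)\,dq(s).
\end{align*}
Substitute $x=X(\xi)$ and $s=X(\xi')$. Since $X$ is strictly increasing, $\mathrm{sgn}(x-s)=\mathrm{sgn}(\xi-\xi')$ does not depend on $(\eta,h)$. The Volterra series for $\phi$ converges factorially. Hence $u\circ X$, $\phi\circ X$, $\theta\circ X\in C(\Xi)$ and $\av{u_x}\circ X$, $\av{\phi_x}\circ X\in B(\Xi)$ are $C^1$ functions of $(\eta,h)$, Lipschitz on bounded sets.

By Picard's theorem the system
\[
\dot\eta=w(\eta),\qquad \dot h=\av{w_x}\circ X,\qquad(\eta,h)(0)=(\xi_0,0)
\]
has a unique local solution. Integrating $X_{\xi t}=\av{w_x}(X)X_\xi$ in $\xi$ gives $X_t=w(X)$. For a test function $f$ we get $\frac d{dt}\int f\,dq=\int(wf_x-\av{w_x}f)\,dq$, which is (\ref{tr}).

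Conversely, let $q$ be any solution. Then $w$ is continuous and locally Lipschitz in $x$, locally uniformly in $t$. Let $X$ be its flow for short times. The continuity equation with such a velocity has at most one signed measure solution with given initial value \cite[Prop.~8.1.7]{AGS}. So Duhamel's formula applies, and $\tilde q=X^{-1}_\#q$ satisfies
\[
\tilde q(t)=q_0-\int_0^t\av{w_x}(s,X)\,\tilde q(s)\,ds .
\]
Gronwall's inequality in total variation gives (\ref{lag}). Also $X_\xi=e^h$ almost everywhere. Thus $(X(t,\xi_0),h)$ solves the Picard system, which proves uniqueness.

Finally, let $\Xi$ be the convex hull of $\supp q_0$. Bounds on the support and mass of $q$ bound $w$ and $\av{w_x}$ on $X(t,\Xi)$. They therefore bound $(\eta,h)$, and the solution continues.
\end{proof}

Near any given time the representation (\ref{lag}) is valid with $\Xi$ arbitrarily large. So $\phi$ and $\theta$ are locally Lipschitz in $(x,t)$. Their material derivatives, defined by $(Df)\circ X=\partial_t(f\circ X)$, are continuous.

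\begin{lemma}\label{L:lax}
Let $\mathcal Lf=bf_x-\frac12b_xf$ and $\gamma=-\frac M2+\sum_j\frac{z\nu_j}{z-z_j}$. For every solution,
\begin{equation}
\phi_t=\mathcal L\phi+\frac{\phi}{4z},\qquad\theta_t=\mathcal L\theta-\frac{\theta}{4z}+\gamma\phi .\label{lax}
\end{equation}
\end{lemma}

\begin{proof}
From $Ku=q_x$ and (\ref{JK}) we get $Kb=2zJ\rho$. Hence
\begin{equation}
r:=b_{xx}+2z\rho q\qquad\text{satisfies}\qquad r_x=b_x-2z\av{\rho_x}q,\label{r}
\end{equation}
and $r$ is a BV function of $x$. Let $f$ be $\phi$ or $\theta$. Two differentiations give
\begin{align*}
(\mathcal Lf)_x&=\tfrac12b_xf_x+(\tfrac14b-\tfrac12r)f+zwqf,\\
(\partial_x^2-\tfrac14)\mathcal Lf&=z(wqf)_x-zq\big(\rho\av{f_x}+\tfrac12\av{b_x}f-\av{\rho_x}f\big).
\end{align*}
On the other hand, (\ref{sp}) and (\ref{lag}) give
\[
(\partial_x^2-\tfrac14)f_t=-z(qf)_t=z(wqf)_x-zq\big(Df-\av{w_x}f\big).
\]
Put $\mathcal R=f_t-\mathcal Lf=Df-\rho f_x+\frac12b_xf$. Subtracting the two identities, we find $(\partial_x^2-\frac14)\mathcal R=-zq\av{\mathcal R}$. So for almost every $t$ the function $\mathcal R$ is continuous in $x$ and solves (\ref{sp}). It is determined by its values to the left of the support. There $f_t=0$ and $b=-\frac1{2z}+\gamma e^x$, which gives (\ref{lax}).
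\end{proof}

\section{Gauge equivalence for smooth and peaked solutions}

In this section $z=-\beta^2$. Define $g=g_0H$ by
\begin{equation}
g_0=\begin{pmatrix}\theta&\beta\phi\\ (\theta_x+\frac12\theta)/\beta&\phi_x+\frac12\phi\end{pmatrix},\quad
\dot H=-\begin{pmatrix}-\frac1{4z}&0\\ \frac\gamma\beta&\frac1{4z}\end{pmatrix}H,\quad H(0)=I.\label{g}
\end{equation}
Then $\det g=1$ and $g_x=U(\beta)g$.

\begin{theorem}\label{T:gauge}
(a) Let $q$ be a solution of the CHESCS. Put $A=g^{-1}\Sigma g$ and $\Psi_j=g^{-1}\Phi_j$, where $\Phi_j=(\varphi_j,(\varphi_{j,x}+\frac12\varphi_j)/\zeta_j)^T$. Then $A$ and $Y$ are BV in $x$, and (\ref{fr}), (\ref{spinsrc}) and (\ref{weak}) hold with $\omega_j=2\varphi_j^2$.

(b) Conversely, take any smooth solution of (\ref{fr})--(\ref{spinsrc}). Then $q$ and the first components $\varphi_j$ of $g\Psi_j$ solve (\ref{ch})--(\ref{src}).
\end{theorem}

\begin{proof}
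We have $U(\zeta_j)-U(\beta)=(\zeta_j-\beta)(E_++qE_-)$. So the linear equation in (\ref{spinsrc}) is equivalent to $\Phi_{j,x}=U(\zeta_j)\Phi_j$ for $\Phi_j=g\Psi_j$. Also $\det(\Psi_j,L_-\Psi_j)=\det(\Phi_j,E_-\Phi_j)=\varphi_j^2$. This settles the source equations in both directions.

(a) By Lemma \ref{L:lax}, the first row $f$ of $g$ satisfies $f_t=\mathcal Lf$. The entries of $L_-$ are quadratic forms in $f$, so $(L_-)_t=b(L_-)_x-b_xL_-$. Apply $\partial_x+1$ and use the last equation in (\ref{fr}). This gives
\[
A_t=bA_x+\beta^{-1}(b_x+b_{xx})L_- .
\]
By (\ref{fr}) and (\ref{r}), the terms containing $q$ cancel in $Y$:
\[
Y=2\beta\rho L_++\beta^{-1}vL_-,\qquad v=b_x+r,\qquad v_x=v+2\beta^2(\rho+\av{\rho_x})q .
\]
So $Y$ is BV, and
\[
Y_x=2\beta(\rho+\av{\rho_x})(L_++qL_-)+(2\beta^2\rho q-v)\av A .
\]
Now $[\av A,L_+]=2L_+$ almost everywhere. Since $L_-$ is continuous, $[\av A,L_-]=-2L_-$ everywhere. This proves (\ref{weak}).

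(b) Since $[A,AA_x]=2A_x$, equation (\ref{weak}) says that $Y_x-(\rho+\rho_x)AA_x$ is a multiple of $A$. Both $A$ and $AA_x$ are trace-orthogonal to $A_x$. Using $\tr A_x^2=-8\beta^2q$, we obtain
\[
0=\tr(A_xY_x)=-4\beta^2(q_t+wq_x+2w_xq).
\]
By (\ref{JK}) this is (\ref{ch}).
\end{proof}

\section{Spectral data and global solutions}

To the right of $\supp q$ write
\[
\phi=We^{x/2}+\tilde We^{-x/2},\qquad\theta=Ze^{x/2}+\tilde Ze^{-x/2},\qquad W\tilde Z-\tilde WZ=1 .
\]
Put $W_j=W(z_j)$. The source $\phi_j$ is square integrable exactly when $W_j=0$. Let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(q)$. The Wronskian identity gives
\begin{equation}
(\phi(z),\phi(z'))=\frac{\tilde W(z)W(z')-W(z)\tilde W(z')}{z-z'}.\label{wr}
\end{equation}

The substitution $y=e^x$, $f\mapsto e^{x/2}f$ turns (\ref{sp}) into the equation of a string whose mass distribution $\mathfrak m$ is the image of $e^{-x}q$. By the classical theory \cite{KK},
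\[
W(z)=\prod_{k=1}^n\Big(1-\frac z{\lambda_k}\Big),\qquad0<\lambda_1<\lambda_2<\cdots .
\]
The $\phi(\lambda_k)$ form an orthogonal basis of $L^2(q)$. They are the eigenfunctions of $Gf(x)=\int e^{-|x-s|/2}f(s)\,dq(s)$, with eigenvalues $1/\lambda_k$.

Define the Weyl function $S=-Z/(zW)$ and put $\psi=\theta+zS\phi$. To the right of the support, $\psi=e^{-x/2}/W$. Hence $\psi=e^{-x/2}+zG\psi$. Looking to the left of the support, we find $S=(\psi,e^{-x/2})$ and $\lambda_k(\phi(\lambda_k),e^{-x/2})=1$. Therefore
\begin{equation}
S(z)=\sum_k\frac{\sigma_k}{\lambda_k-z},\qquad\sigma_k=\frac1{\lambda_k\|\phi(\lambda_k)\|^2},\qquad S(0)=M .
\end{equation}
We write $\sigma=\sum_k\sigma_k\delta_{\lambda_k}$. Let $x_-$ and $x_+$ be the endpoints of $\supp q$. For $z=-\kappa<0$ the solution $\psi$ is positive, and $\psi(x_-)>0$ means $\kappa S(-\kappa)<e^{-x_-}$. Thus $\sum_k\sigma_k\le e^{-x_-}$.

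\begin{lemma}\label{L:ev}
Along every solution,
\begin{align}
\dot W(z)&=-z\sum_j\nu_jW_j\,(\phi(z),\phi_j),\label{Wt}\\
\dot S(z)&=-\frac{S(z)-M}{2z}+\sum_j\frac{\nu_j}{z_j-z}\Big(1-\frac{W_j^2}{W(z)^2}\Big),\label{St}\\
\dot\lambda_k&=\frac1{\sigma_kW'(\lambda_k)^2}\sum_j\frac{\nu_jW_j^2}{z_j-\lambda_k},\label{lt}
\end{align}
where a term with $z_j=\lambda_k$ is read as zero. Consequently
\begin{equation}
\lambda_*:=\min(\lambda_1(0),z_1)\le\lambda_k(t)\le\Lambda_k:=\max(\lambda_k(0),z_N).\label{trap}
\end{equation}
\end{lemma}

\begin{proof}
To the right of the support, $u$ is a multiple of $e^{-x}$. There
\[
b=-\frac1{2z}+\sum_j\frac{z\nu_j}{z-z_j}\big(W_j^2e^x+2W_j\tilde W_j\big)+\mathrm{const}\cdot e^{-x}.
\]
The last term does not contribute to the coefficient of $e^{x/2}$ in (\ref{lax}). That coefficient gives
\begin{align*}
\dot W&=\sum_j\frac{z\nu_j}{z-z_j}\big(W_j\tilde W_jW-W_j^2\tilde W\big),\\
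\dot Z&=-\frac Z{2z}+\gamma W+\sum_j\frac{z\nu_j}{z-z_j}\big(W_j\tilde W_jZ-W_j^2\tilde Z\big).
\end{align*}
The right sides are continuous in $t$ and have removable singularities in $z$. So these identities hold for all $t$ and $z$.

The first identity and (\ref{wr}) give (\ref{Wt}). The two identities and $W\tilde Z-\tilde WZ=1$ give (\ref{St}). The zeros of $W$ are simple, so $\dot\lambda_k=-\dot W(\lambda_k)/W'(\lambda_k)$. By (\ref{wr}), $\|\phi(\lambda_k)\|^2=-\tilde W(\lambda_k)W'(\lambda_k)$, and (\ref{lt}) follows. Finally, (\ref{lt}) shows that $\dot\lambda_k\ge0$ when $\lambda_k<z_1$ and $\dot\lambda_k\le0$ when $\lambda_k>z_N$.
\end{proof}

We measure the failure of the sources to decay at $+\infty$ by
\[
F(t)=\sum_ja_j(t)^2W_j(t)^2 .
\]

\begin{theorem}\label{T:global}
Every nonzero, finite, nonnegative, compactly supported measure $q_0$ is the initial value of a unique solution on $[0,\infty)$. It satisfies $0<u\le1/(2\lambda_*)$. If the amplitudes are constant, then
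\begin{equation}
\dot F=-\Big\|\sum_j\nu_jW_j\phi_j\Big\|^2\le0 .\label{H}
\end{equation}
\end{theorem}

\begin{proof}
Insert $f(x)=e^{-|x-s|/2}$ in the inequality $\lambda_1\int f^2dq\le\int(f_x^2+\frac14f^2)\,dx$. This gives $2\lambda_1u(s)\le1$, and (\ref{trap}) gives the bound on $u$. The endpoints $x_\pm$ move with velocity $w$, so
\begin{equation}
\dot x_+\le\frac1{2\lambda_*},\qquad\frac d{dt}e^{-x_-}=\sum_j\nu_j-\frac M2\le\sum_j\nu_j .\label{ends}
\end{equation}
Moreover, $\int dq=\int u\,dx\le(x_+-x_-+2)/(2\lambda_*)$. By Lemma \ref{L:loc} the solution is global. Identity (\ref{H}) follows from (\ref{Wt}) at $z=z_1,\dots,z_N$.
\end{proof}

Some sign condition on the frequencies is needed. Lemma \ref{L:loc} and the equality in (\ref{ends}) hold for all real $z_j$. If $\sum_j\nu_j$ is a negative constant, they show that no solution is global.

\section{Multipeakon solutions of the CHESCS and M-CIVESCS}

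Let $n<\infty$, so that
\[
q=\sum_{k=1}^nm_k\delta_{x_k},\qquad u=\tfrac12\sum_{k=1}^nm_ke^{-|x-x_k|},\qquad x_1<\dots<x_n .
\]
Put $s_i=\int\lambda^id\sigma$, $\Delta_k^i=\det(s_{i+l+l'})_{l,l'=0}^{k-1}$ and $\Delta^i_0=1$. By the theorem of Stieltjes (see \cite{KK,BSS}), every positive measure $\sigma$ with $n$ atoms in $(0,\infty)$ comes from exactly one $n$-peakon, namely
\begin{equation}
e^{x_k}=\frac{\Delta^2_{k-1}}{\Delta^0_k},\qquad m_k=\frac{\Delta^0_k\Delta^2_{k-1}}{\Delta^1_{k-1}\Delta^1_k}.\label{st}
\end{equation}

Here $W$ has degree $n$. Expanding (\ref{St}) at $z=\infty$, we get
\begin{equation}
\frac d{dt}\int p\,d\sigma=-\int\frac{p(\lambda)}{2\lambda}\,d\sigma+\sum_j\nu_jp(z_j)\qquad\text{if }\deg p\le2n-1 .\label{mom}
\end{equation}
This is a closed system for $s_0,\dots,s_{2n-1}$, of the kind used in the quadrature method of moments \cite{McG}.

By (\ref{Wt}), the vector $(W_1,\dots,W_N)$ solves a linear homogeneous system. So it vanishes either for all $t$ or for no $t$. In the first case the spectrum is constant and contains every $z_j$. The residues of (\ref{St}) then give $\dot\sigma_k=-\sigma_k/(2\lambda_k)+\nu_j$ if $\lambda_k=z_j$, and $\dot\sigma_k=-\sigma_k/(2\lambda_k)$ for the other eigenvalues.

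For $n=N$ we obtain the explicit solution $u^*$ given by (\ref{st}) with
\begin{equation}
\lambda_j=z_j,\qquad\sigma_j^*(t)=e^{-t/2z_j}\sigma_j^*(0)+2z_j\int_0^te^{-(t-s)/2z_j}a_j(s)^2ds ,\label{star}
\end{equation}
where the $\sigma_j^*(0)>0$ are arbitrary. For $N=1$ and $z_1=1/(2c)$, write $x_1=ct-\varsigma(t)$. Then $u^*=ce^{-|x-x_1|}$ and $\varphi_1^2=c\,\varsigma' e^{-|x-x_1|}$. This is the one-peakon solution of \cite{HYZ,Y}.

The spin field of any $n$-peakon is given by (\ref{g}). With $U_0=-\frac12\Sigma+\beta E_+$ and $x_k<x<x_{k+1}$,
\[
g_0=e^{(x-x_k)U_0}(I+\beta m_kE_-)e^{(x_k-x_{k-1})U_0}\cdots(I+\beta m_1E_-)e^{x_1U_0}(I+\beta E_+).
\]
By (\ref{fr}), between peaks $A_x$ is $e^x$ times a constant nonzero nilpotent matrix. At $x_k$ the field jumps by the nilpotent matrix $-2\beta m_kL_-$. So $A$ traces a polygon on the one-sheeted hyperboloid $A^2=I$ in $sl_2(\R)$, with edges lying alternately on the two families of rulings. Since $A_x\ne0$ and $A_x^2=0$ between peaks, a peakon spin field cannot be Hermitian.

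\section{The $N$-peakon attractor}

A star marks the quantities belonging to the solution (\ref{star}).

\begin{theorem}\label{T:main}
Let the amplitudes $a_j$ be bounded, and let $q$ be any solution with $N\le n\le\infty$. Then:
\begin{enumerate}
\item[(a)] $\int_0^\infty F(t)\,dt<\infty$.
\item[(b)] For every $R\in\R$,
\[
\lim_{t\to\infty}\|u(t)-u^*(t)\|_{H^1(-\infty,R)}=0 .
\]
Also $\varphi_j-\varphi_j^*\to0$ locally uniformly, and the spin fields satisfy $HAH^{-1}-H^*A^*(H^*)^{-1}\to0$ in $L^p_{loc}$ for $1\le p<\infty$.
\item[(c)] If $\inf_t|a_j(t)|>0$, then $\min_k|\lambda_k(t)-z_j|\to0$.
\item[(d)] If $N<n<\infty$, the surplus peakons escape: $x_{N+1}(t)\ge t/(2\Lambda_n)-\mathrm{const}$.
\end{enumerate}
\end{theorem}

The proof has four steps. The functional in the first step was suggested by the Lyapunov function of recursive least squares estimation.

\subsection{A Lyapunov functional}

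Put $P(z)=\prod_j(1-z/z_j)$. For a constant $\kappa_0\ge1$, chosen below, define
\[
f(z)=\frac{P(z)^2}{z\,(1+z/\kappa_0)^{2N}},\qquad V=\int f\,d\sigma\ge0 .
\]
The rational function $f$ vanishes at infinity, and its poles are $0$ and $-\kappa_0$. So $f(\lambda)$ is the sum of the residues of $f(z)/(\lambda-z)$ at these two points. Multiply (\ref{St}) by $f$ and take the same residues. Since $f(z_j)=0$ and $W(0)=1$, we get
\begin{equation}
\dot V=-\int\frac{f(\lambda)}{2\lambda}\,d\sigma-\sum_j\nu_jW_j^2\Big(\frac1{z_j}+\Res_{z=-\kappa_0}\frac{f(z)}{W(z)^2(z_j-z)}\Big).\label{Vt}
\end{equation}

We estimate the residue on the circle $|z+\kappa_0|=\kappa_0/2$. There $|f|\le C\kappa_0^{2N-1}$ and $|z_j-z|\ge\kappa_0/2$. Each factor of $W$ has modulus at least $1+\kappa_0/(2\lambda_k)$. Since $n\ge N$, the bound (\ref{trap}) gives
\[
|W(z)|\ge\Big(\frac{\kappa_0}{2\Lambda_N}\Big)^N\qquad\text{for all }t .
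\]
So the residue is at most $C/\kappa_0$ in modulus, with $C$ independent of $t$ and $\kappa_0$. Choose $\kappa_0$ with $C/\kappa_0\le1/(2z_N)$. Then (\ref{Vt}) gives $\dot V\le-F$. Hence $\int_0^\infty F\,dt\le V(0)$, which is (a).

\subsection{Asymptotics of the Weyl function}

Fix $\kappa>0$ and $0<\delta<\lambda_*$. For $\tau\ge0$ put $h_\tau(z)=e^{-\tau/2z}/(z+\kappa)$. Integrating along the line $z=\delta+iy$ and closing the contour to the right, we have
\[
\frac1{2\pi}\int\frac{h_\tau(z)}{\lambda-z}\,dy=h_\tau(\lambda)\quad(\lambda>\delta),\qquad\int\frac{h_\tau(z)}z\,dy=0 .
\]
In particular, $\int h_{T-t}\,d\sigma(t)=\frac1{2\pi}\int h_{T-t}S\,dy$.

On this line $|W(z)|\ge W(\delta)>0$. So $S$ and $\dot S$ are $O(1/(1+|y|))$, locally uniformly in $t$, and we may differentiate under the integral. The derivative of $h_{T-t}$ cancels the term $-S/(2z)$ in (\ref{St}), and the term $M/(2z)$ integrates to zero. Integration over $0\le t\le T$ gives
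\begin{equation}
S(-\kappa,T)=\int h_T\,d\sigma(0)+\sum_j\int_0^T\frac{e^{-(T-t)/2z_j}\nu_j(t)}{z_j+\kappa}\,dt-\int_0^T\mathcal E(t,T-t)\,dt,\label{duh}
\end{equation}
where
\[
\mathcal E(t,\tau)=\sum_j\frac{\nu_jW_j^2}{2\pi}\int\frac{h_\tau(z)}{W(z,t)^2(z_j-z)}\,dy .
\]

For fixed $t$, dominated convergence gives $\mathcal E(t,\tau)\to0$ as $\tau\to\infty$, because $\mathrm{Re}(1/z)>0$ on the line. By Cauchy's theorem, $\mathcal E$ does not depend on $\delta$. Let $\delta\to0$ and use $|e^{-\tau/2z}|\le1$ and $|W(iy)|\ge1$. We obtain
\[
|\mathcal E(t,\tau)|\le\sum_j\frac{\nu_jW_j^2}{2\pi}\int\frac{dy}{|\kappa+iy|\,|z_j-iy|}\le C_\kappa F(t).
\]
By (a) and dominated convergence, the last term of (\ref{duh}) tends to zero as $T\to\infty$. The first term also tends to zero. Comparison with (\ref{star}) yields
\begin{equation}
S(-\kappa,t)-S^*(-\kappa,t)\to0\qquad\text{for every }\kappa>0 .\label{Sconv}
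\end{equation}

\subsection{Convergence of the fields}

We use the continuity of Krein's correspondence \cite{Kas,KW}. The characteristic function of a string $\mathfrak m$ on $[0,\infty)$ is $\lim_{y\to\infty}f_2(y)/f_1(y)$. Here $f_1,f_2$ solve $f''=\kappa f\mathfrak m$ with initial data $(1,0)$ and $(0,1)$. The theorem states that pointwise convergence of characteristic functions on $\kappa>0$, to that of a string, implies convergence of $\mathfrak m[0,y]$ at the continuity points of the limit. For our strings the characteristic function is $W(-\kappa)/Z(-\kappa)=1/(\kappa S(-\kappa))$.

Take any sequence $t_i\to\infty$. The $\sigma_j^*$ are bounded, so along a subsequence $\sigma_j^*(t_i)\to\bar\sigma_j\ge0$. By (\ref{Sconv}), both $S(\cdot,t_i)$ and $S^*(\cdot,t_i)$ converge on the negative axis to
\[
\bar S(z)=\sum_j\frac{\bar\sigma_j}{z_j-z}.
\]
By (\ref{st}), $\bar S$ is the Weyl function of a multipeakon $\bar u$, or else $\bar S=0$ and we put $\bar u=0$. Let $\bar{\mathfrak m}$ be the corresponding string.

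From (\ref{trap}) we have
\[
S(-\kappa)\le M\le(1+\kappa/\lambda_*)S(-\kappa).
\]
Letting $i\to\infty$ and then $\kappa\to0$, we see that the total masses $M(t_i)$ converge to $\bar S(0)$. If $\bar S=0$, this says that $\mathfrak m(t_i)\to0$. Otherwise we apply the theorem quoted above. In both cases $\mathfrak m(t_i)\to\bar{\mathfrak m}$ against bounded continuous functions. Now
\[
u(x)=\tfrac12\int\min(y^2e^{-x},e^x)\,d\mathfrak m(y),\qquad u+u_x=e^x\,\mathfrak m(e^x,\infty)\quad\text{a.e.},
\]
and $|u_x|\le u\le\frac12Me^x$. By dominated convergence, $u(t_i)\to\bar u$ in $H^1(-\infty,R)$.

The string solutions satisfy Volterra equations with the continuous kernel $(y-y')_+$. By the Arzel\`a--Ascoli theorem and uniqueness, $\phi$ and $\theta$ converge locally uniformly. Their $x$-derivatives converge almost everywhere and locally boundedly. So $HAH^{-1}=g_0^{-1}\Sigma g_0$ converges in $L^p_{loc}$.

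The same argument applies to the starred solution and gives the same limits. Since the sequence $t_i$ was arbitrary, (b) follows.

\subsection{Locking of eigenvalues and escape of peakons}

Suppose that $\inf|a_j|>0$ and that, along some sequence $t_i\to\infty$, a fixed disc around $z_j$ contains no eigenvalue. Pass to a subsequence as above. Then $\bar\sigma_j>0$. Since $M(t_i)$ is bounded, the functions $S(\cdot,t_i)$ are locally bounded on the union of this disc and $\mathbb C\setminus[0,\infty)$. By Vitali's theorem, $\bar S$ is holomorphic at $z_j$. This contradiction proves (c).

For (d), apply (\ref{mom}) to $p=P^2$. With (\ref{trap}) it gives $\int P^2d\sigma\le Ce^{-t/2\Lambda_n}$. By (\ref{st}) and Cramer's rule,
\[
e^{-x_{N+1}}=\frac{\Delta^0_{N+1}}{\Delta^2_N}=\min\Big\{\int p^2d\sigma:\ \deg p\le N,\ p(0)=1\Big\}\le\int P^2d\sigma .
\]
This completes the proof of Theorem \ref{T:main}.\qed

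\section{The case of at most $N$ peakons}

Now let $n\le N$, and let the $a_j$ be nonzero constants. Put $\nu=\sum_j\nu_j\delta_{z_j}$. Let $W_\infty$ be the orthogonal polynomial of degree $n$ for $\nu$, normalized by $W_\infty(0)=1$. For $n=N$ it is $P$. Its zeros $\mu_1<\dots<\mu_n$ lie in $[z_1,z_N]$. They are the nodes of the Gauss quadrature \cite{Sz}
\[
\int p\,d\nu=\sum_{k=1}^n\hat\nu_k\,p(\mu_k)\qquad(\deg p\le2n-1),\qquad\hat\nu_k>0 .
\]
Put $c_i=\sum_j\nu_jz_j^i$, $\Gamma^i_k=\det(c_{i+l+l'})_{l,l'=0}^{k-1}$ and $\Gamma_0^i=1$.

\begin{theorem}\label{T:gauss}
Every $n$-peakon solution with positive masses converges to the same stationary $n$-peakon. More precisely, $\lambda_k\to\mu_k$, $\sigma_k\to2\mu_k\hat\nu_k$ and
\begin{equation}
e^{x_k}\to\frac{\Gamma^3_{k-1}}{2\Gamma^1_k},\qquad m_k\to\frac{\Gamma^1_k\Gamma^3_{k-1}}{\Gamma^2_{k-1}\Gamma^2_k}\ \ (k<n),\qquad m_n\to\frac{\Gamma^0_n\Gamma^3_{n-1}}{\Gamma^1_n\Gamma^2_{n-1}} .\label{lim}
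\end{equation}
All the errors are $O(e^{-t/4\Lambda_n})$.
\end{theorem}

\begin{proof}
Put $F_\infty=\sum_ja_j^2W_\infty(z_j)^2$. The polynomial $(W-W_\infty)/z$ has degree less than $n$, so it is orthogonal to $W_\infty$ with respect to $\nu$. Hence
\begin{equation}
F-F_\infty=\sum_ja_j^2\big(W_j-W_\infty(z_j)\big)^2 .\label{pyth}
\end{equation}

Take $f=W_\infty^2/z$ and $V=\int f\,d\sigma\ge0$. The function $f$ equals $1/z$ plus a polynomial of degree $2n-1$. Use (\ref{St}) at $z=0$ for the first part and (\ref{mom}) for the second. We find
\[
\dot V=-\int\frac{f(\lambda)}{2\lambda}\,d\sigma+2F_\infty-2F\le-\frac V{2\Lambda_n}-2(F-F_\infty).
\]
Therefore $\int_0^\infty e^{t/2\Lambda_n}(F-F_\infty)\,dt\le V(0)/2$. By (\ref{H}), $F$ is nonincreasing, so $F-F_\infty=O(e^{-t/2\Lambda_n})$. Since $n\le N$, the right side of (\ref{pyth}) controls the coefficients of $W-W_\infty$. The zeros of $W_\infty$ are simple, and we conclude that $\lambda_k-\mu_k=O(e^{-t/4\Lambda_n})$.

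At a given time, let $p_k$ be the polynomial of degree at most $2n-1$ with $p_k(\lambda_i)=\delta_{ik}$ and $p_k'(\lambda_i)=0$ for all $i$. It depends smoothly on the nodes. Apply (\ref{mom}) to this fixed polynomial and use the quadrature formula:
\[
\dot\sigma_k=-\frac{\sigma_k}{2\lambda_k}+\int p_k\,d\nu=-\frac{\sigma_k}{2\lambda_k}+\hat\nu_k+O(e^{-t/4\Lambda_n}).
\]
Since $\lambda_k\le\Lambda_n$, we get $\sigma_k-2\mu_k\hat\nu_k=O(e^{-t/4\Lambda_n})$. By (\ref{st}), the positions and masses converge at the same rate. The limit of a trajectory of an autonomous system is an equilibrium, so the limiting $n$-peakon is stationary.

In the limit, $s_i=2c_{i+1}$ for $-1\le i\le2n-2$. This expresses $\Delta_n^{-1}$ and every determinant in (\ref{st}), except $\Delta^1_n$, through the $\Gamma^i_k$. For a measure with $n$ atoms, $\Delta^1_n\Delta_n^{-1}=(\Delta^0_n)^2$, where $\Delta_n^{-1}$ means the determinant with upper index $-1$. Substitution gives (\ref{lim}).
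\end{proof}

The limiting positions in (\ref{lim}) do not depend on $n$. Thus $N$ constant sources create $N$ fixed sites, and the peakons fill them from left to right. For example, a single peakon stops at $x=-\log(2c_1)$ with mass $c_0/c_1$, whatever its initial position and mass.

\section{Conclusion}

We have solved the Cauchy problem for the CHESCS with arbitrary positive source frequencies and nonnegative compactly supported momentum. The solutions have been carried over to the corrected M-CIVESCS. In contrast with the CHE, the spectrum moves, and the initial data are forgotten on every left half-line. For constant nonzero amplitudes, Theorems \ref{T:main} and \ref{T:gauss} together cover all such data: the limit is the stationary multipeakon (\ref{lim}) with $\min(n,N)$ peaks.

Three questions remain open. We have not described the fine structure of the wave that escapes to $+\infty$. We have not treated momentum that changes sign. The converse part of the gauge equivalence is proved only for smooth spin fields.

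\end{document}
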